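\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Yh}{\widehat{\mathcal{Y}}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{\bf The discrete Miura transformation for Kac--Moody groups and $(q,t)$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francone and Leclerc proved that a discrete Miura transformation computes the $q$-characters
of quantum affine algebras of type $A$, $D$, $E$, and Zeitlin extended this to types $B$, $C$, $F$, $G$.
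We go beyond finite type. We prove a cross-section theorem which defines a Miura transformation for
Kac--Moody groups, and we show that it computes the $q$-characters of all Kirillov--Reshetikhin modules
over the quantum affinization of any symmetrizable Cartan matrix with no pair of opposite entries both
$\le -2$. This includes the quantum toroidal algebras of all affine types other than $A_1^{(1)}$.
We then give a closed formula for this transformation, and prove that its quantization
computes the $(q,t)$-characters of the same modules.
\end{abstract}

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}

Let $\g$ be a simple Lie algebra of type $A$, $D$, $E$. Frenkel and Reshetikhin \cite[\S 8]{FR} predicted that
the $q$-characters of the quantum loop algebra $U_q(L\g)$ can be found without any representation theory of
quantum groups, by bringing a triangular difference operator to Steinberg's normal form.
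Francone and Leclerc \cite[Theorem 30]{FL} proved a discrete version of this prediction for every Coxeter element:
the pullback $H^*$ of their discrete Miura transformation is the $q$-character homomorphism.
They use cluster structures on schemes of bands and the generalized Baxter relations.
Zeitlin \cite{Z} has recently found a direct proof based on screening operators. By twisting the gauge action of a
simply-laced group with a diagram automorphism, he also obtains the fundamental $q$-characters of types $B$, $C$, $F$, $G$.

The algebra $U_q(L\g)$ and its $q$-characters are defined for every symmetrizable Kac--Moody algebra
$\g$ \cite{H2}. For affine $\g$ one gets the quantum toroidal algebras. The results of \cite{FL,Z} do not apply to them,
and even the definition of $H$ is a problem. Indeed, the cross-section theorem of \cite{FL} holds because a gauge
transformation forgets its initial value after finitely many steps. This forces $H^*$ to take values in Laurent polynomials,
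whereas the $q$-characters of infinite type are infinite series.

In this paper we construct $H$ for Kac--Moody groups, and we extend the theorem of Francone and Leclerc to all
symmetrizable generalized Cartan matrices $C=(c_{ii'})_{i,i'\in I}$ such that
\begin{equation}\label{eq:star}
c_{ii'}<-1\quad\Longrightarrow\quad c_{i'i}=-1 .
\end{equation}
This condition holds in all finite types, in all affine types except $A_1^{(1)}$, in all simply-laced types, and
in many other indefinite types. The matrices which violate it are not treated here. Our main result
(Theorem~\ref{thm:main}) is the equality
\[
H^*(\theta_{[m,n]})=\chi_q(W_{[m,n]}),
\]
where $\theta_{[m,n]}$ is a principal minor of a product of matrices in Steinberg form, and
$W_{[m,n]}$ runs over all Kirillov--Reshetikhin modules, up to a spectral shift.

We also refine this equality in a way which adds information already in type $A$, $D$, $E$.
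The coefficients of $H^*(\theta_{[m,n]})$ turn out to be matrix coefficients of products of Chevalley generators in a
fundamental module of a simply-laced Kac--Moody algebra. If this module is replaced by its quantum deformation,
one gets the $(q,t)$-character of $W_{[m,n]}$ (Theorem~\ref{thm:qt}). In particular its coefficients lie in $\N[t^{\pm1}]$.
These $t$-analogues were introduced by Nakajima \cite{N} and Hernandez \cite{H1,H5}. Their positivity comes from quiver varieties in
simply-laced type, and it is known in all finite types \cite{FHOO}. For the non-symmetric matrices of infinite type it seems to be new.

In \S\ref{sec:cross} we prove the cross-section theorem (Theorem~\ref{thm:cross}), in which the finiteness argument of \cite{FL}
is replaced by a contraction argument. In \S\ref{sec:qchar} we characterize the $q$-characters of Kirillov--Reshetikhin modules.
In \S\ref{sec:miura} we attach to $C$ a simply-laced graph and an infinite word in its vertices, and we prove the main theorem.
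The closed formula (Theorem~\ref{thm:formula}) and its $t$-analogue occupy \S\ref{sec:formula}.

Several ingredients are borrowed. A $q$-character is recognized by a rank one condition and by its dominant monomials,
following Frenkel and Mukhin \cite{FM}. The use of this criterion for the Miura transformation is due to Zeitlin \cite{Z}.
In finite type our graph and word come from the Q-data of Fujita and Oh \cite{FO}, and they underlie
\cite{Z}; see \cite{NW} for related unfoldings. The closed formula is a sum over trails in the sense of \cite{BZ}.
At $t=1$ it is akin to the formulas of \cite{GLS,HL}, which involve Euler characteristics. Its quantization is modelled on
Feigin's homomorphisms \cite{B} and on his idea of treating sums of lattice variables as screening operators \cite{P}.
To our knowledge, Theorems~\ref{thm:cross}, \ref{thm:main} and \ref{thm:formula} are new in infinite type,
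and the formula of Theorem~\ref{thm:qt} is new in finite type as well.

%%%%%%%%%%%%%%%%%%%%%%%
\section{A cross-section theorem for Kac--Moody groups}\label{sec:cross}

\subsection{Groups and words}

Let $\Gamma$ be a finite graph without loops or multiple edges, with vertex set $J$. We write $j\sim j'$ for adjacent vertices.
Let $\kk$ be the Kac--Moody algebra with Dynkin diagram $\Gamma$. We denote by $e_j,f_j$ its Chevalley generators,
by $\kk_\alpha$ its root spaces, and by $(\cdot,\cdot)$ the invariant form with $(\alpha_j,\alpha_j)=2$.
We write a root as $\alpha=\sum_j n_j(\alpha)\alpha_j$.

For a commutative $\C$-algebra $R$ we have the pro-unipotent groups
\[
U(R):=\exp\prod_{\alpha>0}\kk_\alpha\otimes R,\qquad
U^j(R):=\exp\prod_{\alpha>0,\ \alpha\ne\alpha_j}\kk_\alpha\otimes R .
\]
The copy of $SL(2,R)$ attached to $j$ acts on $U^j(R)$, and we put $P_j(R):=SL(2,R)\ltimes U^j(R)$. Up to a torus, this is a
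minimal parabolic subgroup of the Kac--Moody group \cite[\S 6.1]{Ku}. In this copy of $SL(2,R)$ let
\[
x_j(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
y_j(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
a_j(\theta)=\begin{pmatrix}\theta&-1\\1&0\end{pmatrix},\quad
l_j(\beta)=\begin{pmatrix}\beta&0\\1&\beta^{-1}\end{pmatrix}.
\]
Then $U(R)=x_j(R)\ltimes U^j(R)\subset P_j(R)$, and
\begin{equation}\label{eq:l}
l_j(\beta)=a_j(\beta)\,x_j(\beta^{-1})=y_j(\beta^{-1})\,\beta^{\alpha_j^\vee}.
\end{equation}
All the groups $P_j(R)$ act on $V\otimes R$ if $V$ is an integrable highest weight $\kk$-module.

\begin{Lem}\label{lem:step}
Let $g=a_j(b)x_j(b')$ and $u=x_j(z)u^\circ$, where $b,b',z\in R$ and $u^\circ\in U^j(R)$.
The equation $ug=a_j(\theta)u'$ has a unique solution $(\theta,u')\in R\times U(R)$, namely
$\theta=z+b$ and $u'=x_j(b')\,g^{-1}u^\circ g$.
\end{Lem}

\begin{proof}
This is a solution because $x_j(z)a_j(b)=a_j(z+b)$. For any solution, $\theta$ is the upper left entry of the
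image of $ug$ in $SL(2,R)$.
\end{proof}

Fix a word $(j_k)_{k\in\Z}$ in which every $j\in J$ occurs infinitely often in both directions.
Let $k^-$ and $k^+$ be the previous and the next position carrying the letter $j_k$.
Given units $\beta_k\in R^\times$, we put $l(k):=l_{j_k}(\beta_k)$ and consider the gauge equations
\begin{equation}\label{eq:gauge}
u(k)\,l(k)\,u(k+1)^{-1}=a(k),\qquad u(k)\in U(R),\quad a(k)\in a_{j_k}(R).
\end{equation}
By Lemma~\ref{lem:step}, an initial value $u(s)$ determines a unique solution of the equations with $k\ge s$.
We call it a \emph{truncated solution}. Our task is to single out a solution on all of $\Z$.

\subsection{Tame gauge transformations}

Put
\begin{equation}\label{eq:Ak}
A_k:=\beta_k\,\beta_{k^-}\prod_{k^-<k'<k,\ j_{k'}\sim j_k}\beta_{k'}^{-1}.
\end{equation}
We assume that $R$ has a subalgebra $\OO$, separated and complete for a multiplicative filtration by ideals
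$\OO=\OO_0\supset\OO_1\supset\cdots$, such that $A_k^{-1}\in\OO_1$ for all $k$. In our application the $\beta_k$ are
indeterminates and $\OO$ is a ring of power series.

For $j\in J$ and $k\in\Z$, let $k_j$ be the last position $<k$ carrying the letter $j$, and set
\[
\tau_{j,k}:=\beta_{k_j}^{-1}\prod_{k_j<k'<k,\ j_{k'}\sim j}\beta_{k'},\qquad
\tau_k^\alpha:=\prod_{j\in J}\tau_{j,k}^{\,n_j(\alpha)} .
\]
For $j=j_k$ the definitions give
\begin{equation}\label{eq:tau}
\tau_{j,k}=\beta_kA_k^{-1},\qquad \tau_{j,k+1}=\beta_k^{-1},\qquad
\tau_{k+1}^\alpha=\tau_k^\alpha\,\beta_k^{-(\alpha,\alpha_j)}A_k^{\,n_j(\alpha)} .
\end{equation}
Let $\tau_k$ be the automorphism of $U(R)$ which multiplies $\kk_\alpha\otimes R$ by $\tau_k^\alpha$.

\begin{Def}
The value $u(k)$ is \emph{tame} if $\bar u(k):=\tau_k^{-1}(u(k))$ lies in $U(\OO)$.
A solution of (\ref{eq:gauge}) is tame if all its values are tame.
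\end{Def}

This scaling is suggested by the equations. By Lemma~\ref{lem:step}, in any solution the $\alpha_{j_k}$-coordinate of $u(k+1)$
equals $\tau_{j_k,k+1}$.

\begin{Thm}\label{thm:cross}
The equations (\ref{eq:gauge}) have a unique tame solution on $\Z$. A truncated solution with tame initial value $u(s)$ is tame.
As $s\to-\infty$, its components $\bar u(k)$ converge to those of the solution on $\Z$, whatever the tame initial values.
\end{Thm}

\begin{proof}
Fix $k$ and put $j=j_k$. If $\alpha\ne\alpha_j$ is a positive root and $X\in\kk_\alpha$, then (\ref{eq:l}) and (\ref{eq:tau}) give
\begin{align*}
\mathrm{Ad}(l(k)^{-1})(\tau_k^\alpha X)
&=\sum_{r\ge0}\tau_k^\alpha\,\beta_k^{\,r-(\alpha,\alpha_j)}\,\frac{(-\mathrm{ad} f_j)^r}{r!}X\\
&=A_k^{-n_j(\alpha)}\sum_{r\ge0}\tau_{k+1}^{\alpha-r\alpha_j}\,\frac{(-\mathrm{ad} f_j)^r}{r!}X .
\end{align*}
Let $\rho_k$ be the endomorphism of $U^j(\OO)$ which first multiplies $\kk_\alpha\otimes\OO$ by $A_k^{-n_j(\alpha)}$ and then applies
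$\exp(-\mathrm{ad}f_j)$. Define a map $T_k:U(\OO)\to U(\OO)$ by
\[
T_k\bigl(x_j(z)u^\circ\bigr):=x_j(1)\,\rho_k(u^\circ),\qquad (z\in\OO,\ u^\circ\in U^j(\OO)).
\]
By Lemma~\ref{lem:step} and the above calculation, if $u(k)$ is tame then the $k$th equation (\ref{eq:gauge}) holds for some $a(k)$
if and only if $\bar u(k+1)=T_k(\bar u(k))$. So tameness propagates to the right.

For $r\ge0$ and $\Sigma\subset J$, put $\epsilon_\Sigma(\alpha)=1$ if the support of $\alpha$ meets $\Sigma$, and $\epsilon_\Sigma(\alpha)=0$ otherwise.
Then
\[
U_{r,\Sigma}:=\exp\prod_{\alpha>0}\kk_\alpha\otimes\OO_{r+\epsilon_\Sigma(\alpha)}
\]
is a normal subgroup of $U(\OO)$. We have $U_{0,\emptyset}=U(\OO)$ and $U_{r,J}=U_{r+1,\emptyset}$. We claim that
\begin{equation}\label{eq:contr}
u_1\equiv u_2 \bmod U_{r,\Sigma}\quad\Longrightarrow\quad T_k(u_1)\equiv T_k(u_2)\bmod U_{r,\Sigma\cup\{j\}}.
\end{equation}
Write $u_1=x_j(z_1)u_1^\circ$ and $u_2=x_j(z_2)u_2^\circ$. Then $x_j(z_1-z_2)\in U_{r,\Sigma}$, so
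$(u_1^\circ)^{-1}u_2^\circ$ lies in $U_{r,\Sigma}\cap U^j(\OO)$. If $n_j(\alpha)>0$, then $\rho_k$ sends $\kk_\alpha\otimes\OO_r$ into
$\kk\otimes\OO_{r+1}$. If $n_j(\alpha)=0$, then $\rho_k$ is the identity on $\kk_\alpha\otimes\OO$, and
$\epsilon_{\Sigma\cup\{j\}}(\alpha)=\epsilon_\Sigma(\alpha)$. This proves (\ref{eq:contr}).

Suppose that $[s,k-1]$ contains $r$ disjoint intervals, in each of which all letters occur. By (\ref{eq:contr}), the map
$T_{k-1}\circ\cdots\circ T_s$ is constant modulo $U_{r,\emptyset}$. The images of these maps decrease as $s\to-\infty$, and
$U(\OO)=\varprojlim U(\OO)/U_{r,\emptyset}$. Hence the images converge to a single point $\bar u(k)$.
Each $T_k$ is continuous by (\ref{eq:contr}), so $\bar u(k+1)=T_k(\bar u(k))$. Finally, the $k$th component of any tame solution on $\Z$
lies in all these images, so it equals $\bar u(k)$.
\end{proof}

\begin{Def}
The \emph{Miura transformation} $H$ sends $(l(k))_{k\in\Z}$ to the sequence $(a(k))_{k\in\Z}$ of the tame solution.
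For a polynomial function $f$ of such sequences, $H^*(f)\in R$ denotes its value at $(a(k))_{k\in\Z}$.
\end{Def}

\begin{example}\label{ex:finite}
Let $\Gamma$ be of type $A$, $D$, $E$, and let the word repeat a reduced word of a Coxeter element $c$.
Over one period, the product of the $l(k)$ lies in the reduced double Bruhat cell $L^{c,e}$, and the product of the $a(k)$ lies in Steinberg's
cross-section. By \cite[Theorem 33]{FL} the solution is unique even without tameness. So $H$ is the transformation of \cite[\S 6]{FL}.

Next let $\sigma$ be a diagram automorphism, and let $c$ be a product of one simple reflection from each $\sigma$-orbit.
Take the word $\cdots c\,\sigma(c)\,\sigma^2(c)\cdots$. Applying $\sigma^{-s}$ to the $s$th block turns (\ref{eq:gauge}) into
a $\sigma$-twisted gauge equation. After reversing the direction of $\Z$, this is the setting of \cite{Z}. \qed
\end{example}

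\subsection{Coordinate functions}\label{subsec:coord}

Let $m\le n$ be such that $j_m=j_n=j$. Let $V$ be the simple $\kk$-module with highest weight $\varpi_j$, let $v$ be a highest weight vector,
and let $v^*$ be the linear form which is $1$ on $v$ and vanishes on the other weight spaces. Put
\[
\theta_{[m,n]}:=\langle v^*,\,a(m)a(m+1)\cdots a(n)\,v\rangle,\qquad
M_{[m,n]}:=\prod_{m\le k\le n,\ j_k=j}\beta_k .
\]
The function $\theta_k:=\theta_{[k,k]}$ is the coordinate of $a(k)=a_{j_k}(\theta_k)$. For a Coxeter word of finite type,
the $\theta_{[m,n]}$ are the functions $\theta^{(s)}_{i,k}$ of \cite{FL}.

\begin{Prop}\label{prop:shape}
The value of $\theta_{[m,n]}$ on a tame solution, defined on $\Z$ or truncated at $s\le m$, lies in $M_{[m,n]}(1+A_m^{-1}\OO)$.
The truncated values converge to $H^*(\theta_{[m,n]})$ in $M_{[m,n]}\OO$ as $s\to-\infty$.
\end{Prop}

\begin{proof}
Since $u(n+1)$ fixes $v$, the value is $\langle v^*,u(m)l(m)\cdots l(n)v\rangle$. Moving the torus factors of (\ref{eq:l}) to the right, we get
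\[
l(m)\cdots l(n)v=M_{[m,n]}\;y_{j_m}(z_m)\cdots y_{j_n}(z_n)v,\qquad
z_k=\beta_k^{-1}\prod_{m\le k'<k}\beta_{k'}^{-(\alpha_{j_k},\alpha_{j_{k'}})} .
\]
Now conjugate by the operator which multiplies the weight space of weight $\varpi_j-\alpha$ by $\tau_m^{\alpha}$. It fixes $v$ and $v^*$, so the value is
\[
M_{[m,n]}\,\langle v^*,\ \bar u(m)\,y_{j_m}(\bar z_m)\cdots y_{j_n}(\bar z_n)\,v\rangle,\qquad \bar z_k=\tau_{j_k,m}z_k .
\]
By (\ref{eq:tau}), $\bar z_k$ is the product of the $A_{k'}^{-1}$ with $m\le k'\le k$ and $j_{k'}=j_k$.
Expand the factors $y_{j_k}(\bar z_k)$. Since $f_{j'}v=0$ for $j'\ne j$, the terms without $f_j$ contribute $1$ to the bracket.
All other terms lie in $A_m^{-1}\OO$. The convergence follows from that of $\bar u(m)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{$q$-characters of quantum affinizations}\label{sec:qchar}

The results of this section are of a known kind, see \cite{FM,H2,H4,MY}. The hypotheses on $C$ vary in the literature,
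so we give proofs under (\ref{eq:star}).

\subsection{Monomials}

From now on $C$ is an indecomposable symmetrizable generalized Cartan matrix satisfying (\ref{eq:star}), and $q\in\C^*$ is not a root of unity.
Let $d_i$ be coprime positive integers such that $b_{ii'}:=d_ic_{ii'}$ is symmetric. We write $q_i=q^{d_i}$ and
$[r]_y=(y^r-y^{-r})/(y-y^{-1})$. If $c_{ii'}<0$, condition (\ref{eq:star}) means that $b_{ii'}=-\max(d_i,d_{i'})$.
In this case $d_{ii'}:=\min(d_i,d_{i'})$ divides $d_i$ and $d_{i'}$, and $-c_{i'i}=d_i/d_{ii'}$.

Consider Laurent monomials $M=\prod Y_{i,a}^{\,e_{i,a}(M)}$ in variables $Y_{i,a}$ $(i\in I,\ a\in\C^*)$.
A monomial is \emph{dominant} if all its exponents are nonnegative. Define
\begin{equation}\label{eq:Aia}
A_{i,aq_i}:=Y_{i,a}\,Y_{i,aq_i^2}\prod_{i':\ c_{i'i}<0}\ \prod_{r=1}^{-c_{i'i}}Y^{-1}_{i',\,aq^{(2r-1)d_{ii'}}}.
\end{equation}
Since $(2r-1)d_{ii'}<2d_i$, we have the following triangularity property:
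\begin{equation}\label{eq:tri}
\text{$A_{i,a}Y_{i,aq_i}^{-1}$ involves only variables $Y_{i',\,aq_iq^{-r}}$ with $r>0$.}
\end{equation}
It implies that the $A_{i,a}$ are multiplicatively independent.

Let $\OO$ be the ring of complex power series in the $A_{i,a}^{-1}$ with finitely many terms in each degree, filtered by the order of vanishing.
Let $\Yh$ be the ring of finite sums of series $Mf$, with $M$ a monomial and $f\in\OO$.
Let $\cA_i$ be the group generated by the $A_{i,a}$ $(a\in\C^*)$. An \emph{$i$-component} of a series is the sum of its terms lying in one coset
of $\cA_i$. The ring
\[
K_i:=\C\bigl[\,Y_{i,a}(1+A_{i,aq_i}^{-1}),\ Y_{i',a}^{\pm1}\ \big|\ i'\ne i,\ a\in\C^*\bigr]
\]
contains the $i$-components of its elements, since each generator lies in one coset.
We call $X\in\Yh$ \emph{balanced} if, for every $i$, all its $i$-components lie in $K_i$.
Let $\deg_i$ be the total degree in the variables $Y_{i,a}$ $(a\in\C^*)$. Thus $\deg_iA_{i,a}=2$.

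\begin{Lem}\label{lem:K}
\begin{enumerate}
\item Let $0\ne X\in K_i$, and let $D$ be the largest value of $\deg_i$ on its monomials. Then $\deg_i\ge-D$ on all monomials of $X$,
and those of degree $D$ contain no negative power of any $Y_{i,a}$.
\item A nonzero balanced series contains a dominant monomial.
\item Let $X$ be a Laurent polynomial supported on one coset of $\cA_i$. If the substitution $Y_{i',a}\mapsto1$ $(i'\ne i)$ turns $X$ into a
polynomial in the $Y_{i,a}+Y_{i,aq_i^2}^{-1}$, then $X\in K_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write $X$ as a polynomial in the $Y_{i,a}+Y_{i,a}A_{i,aq_i}^{-1}$ with coefficients in the other variables.
The two summands have degrees $1$ and $-1$. So $D$ is the degree of this polynomial, and the part of degree $D$ of $X$ is its leading form evaluated
at the $Y_{i,a}$.

(2) Take a coset of the group generated by all the $A_{i,a}$ which meets the support of the series. In it, choose a monomial $M$ of the support
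with least total degree in the $A_{i,a}^{-1}$. For every $i$, it has maximal $\deg_i$ in its $i$-component. By (1), it is dominant.

(3) The substitution is injective on the coset. The image of $X$ is a linear combination of products
$\prod_a(Y_{i,a}+Y_{i,aq_i^2}^{-1})^{e_a}$. By homogeneity we may keep only those for which $\prod_a Y_{i,a}^{e_a}$ is the image of a monomial
$M$ of the coset. Such a product is the image of $M\prod_a(1+A_{i,aq_i}^{-1})^{e_a}\in K_i$.
\end{proof}

\subsection{Kirillov--Reshetikhin modules}

Let $\g$ be the Kac--Moody algebra of $C$. Its quantum affinization $U_q(L\g)$, with trivial central charge, is generated by a torus,
commuting elements $h_{i,r}$ $(r\ne0)$, and elements $x^\pm_{i,s}$ $(s\in\Z)$, subject to Drinfeld's relations \cite{H2}. Among them are
\begin{equation}\label{eq:drinfeld}
[h_{i',r},x^\pm_{i,s}]=\pm\frac{[rb_{ii'}]_q}{r}\,x^\pm_{i,r+s},\qquad [x^+_{i,r},x^-_{i',s}]=0\quad\text{if } i\ne i'.
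\end{equation}
Up to rescaling, the generators with a fixed index $i$ satisfy the relations of $U_{q_i}(L\mathfrak{sl}_2)$.
For a module $L$ and a monomial $M$, let $L_M$ be the common generalized eigenspace on which $h_{i,r}$ has eigenvalue
$\frac{[rd_i]_q}{r}\sum_a e_{i,a}(M)a^r$. By (\ref{eq:Aia}), the eigenvalue of $h_{i',r}$ attached to $A_{i,a}$ is $a^r[rb_{ii'}]_q/r$.

We use the following results of Hernandez \cite[\S\S 3--4]{H2}. The algebra $U_q(L\g)$ has a triangular decomposition.
For every dominant monomial $M$ there is a simple module $L(M)$, generated under the $x^-_{i,s}$ by a vector of $L(M)_M$ killed by all
$x^+_{i,s}$. It is integrable: its weight spaces are finite-dimensional, and every $\alpha_i$-string of weights is finite.
(If $\det C=0$, the highest weight involves a choice, which plays no role.)
The $q$-character of $L=L(M)$ is $\chi_q(L)=\sum_{M'}\dim(L_{M'})M'$. The \emph{Kirillov--Reshetikhin modules} are the $L(M)$ with
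\begin{equation}\label{eq:KR}
M=Y_{i,a}\,Y_{i,aq_i^2}\cdots Y_{i,b},\qquad b\in aq_i^{2\N}.
\end{equation}

\begin{Prop}\label{prop:char}
For $M$ as in (\ref{eq:KR}), $\chi_q(L(M))$ is the unique balanced element of $M(1+A_{i,bq_i}^{-1}\OO)$. Its only dominant monomial is $M$.
\end{Prop}

\begin{proof}
Put $L=L(M)$ and let $i'\in I$. We first show that
\begin{equation}\label{eq:lroot}
x^\pm_{i',s}\,L_{M'}\subset\bigoplus_{a'\in\C^*}L_{M'A_{i',a'}^{\pm1}} .
\end{equation}
Fix a sign and a weight space. The restrictions to it of the $x^\pm_{i',s}$ $(s\in\Z)$ span a finite-dimensional space $E$.
By (\ref{eq:drinfeld}) the shift $s\mapsto s+1$ defines an automorphism $\delta$ of $E$, and $\mathrm{ad}\,h_{i'',r}$ acts on $E$ as
$\pm\frac{[rb_{i'i''}]_q}{r}\delta^r$. So the generalized eigenspace of $\delta$ with eigenvalue $a'$ sends $L_{M'}$ to $L_{M'A_{i',a'}^{\pm1}}$.
This proves (\ref{eq:lroot}). It follows that $L$ is the sum of the $L_{M'}$, that $\chi_q(L)\in M\OO$, and that $M'$ determines the weight of $L_{M'}$.

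By (\ref{eq:lroot}) and integrability, the sum of the $L_{M'}$ over a coset of $\cA_{i'}$ is a finite-dimensional $U_{q_{i'}}(L\mathfrak{sl}_2)$-module.
The $q$-character of such a module is a polynomial in the $Y_{i',a'}+Y^{-1}_{i',a'q_{i'}^2}$ \cite{FR}. By Lemma~\ref{lem:K}(3), $\chi_q(L)$ is balanced.

Let $\lambda$ be the highest weight. Since $L$ is simple, no nonzero vector of weight $\lambda-\alpha_{i'}$ is killed by all $x^+_{i',s}$.
So this weight space is the same as in the simple $U_{q_{i'}}(L\mathfrak{sl}_2)$-module with the same highest eigenvalues.
It vanishes for $i'\ne i$. For $i'=i$ it is a line with monomial $MA_{i,bq_i}^{-1}$ \cite{FR}.
By (\ref{eq:lroot}) we get $\chi_q(L)\in M(1+A_{i,bq_i}^{-1}\OO)$.

Finally let $M'$ be a monomial of $MA_{i,bq_i}^{-1}\OO$. Among the factors $A_{i',a'}^{-1}$ of $M'/M$ with $a'q_{i'}=bq^r$ for some $r\in\Z$,
choose one with $r$ maximal. Then $r>0$, and by (\ref{eq:tri}) the exponent of $Y_{i',bq^r}$ in $M'$ is negative.
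So $M'$ is not dominant. By Lemma~\ref{lem:K}(2), two balanced elements of $M(1+A_{i,bq_i}^{-1}\OO)$ are therefore equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The Miura transformation and $q$-characters}\label{sec:miura}

\subsection{The graph and the word attached to $C$}

Consider the graph with vertices $(i,\,p\bmod 2d_i)$, where $i\in I$ and $p\in\Z$, and with edges
\[
(i,p)\sim(i',p')\quad\Longleftrightarrow\quad c_{ii'}<0\ \text{ and }\ p'-p\equiv d_{ii'}\bmod 2d_{ii'} .
\]
Let $\Gamma$ be one of its connected components, with vertex set $J$. The projection $J\to I$ is onto.
Let $\widehat I\subset I\times\Z$ be the preimage of $J$.

Let $k\mapsto(i_k,p_k)$ be a bijection from $\Z$ to $\widehat I$, and let $j_k\in J$ be the class of $(i_k,p_k)$.
We call this enumeration \emph{admissible} if $p_k>p_{k'}$ whenever $k<k'$ and the vertices $j_k$, $j_{k'}$ are equal or adjacent.
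For example, any enumeration with $p_k$ weakly decreasing is admissible. We fix an admissible enumeration, and take
\[
R=\Yh,\qquad \beta_k=Y_{i_k,\,q^{p_k}} .
\]
Write $(i_k,p_k)=(i,p)$. The position $k^-$ corresponds to $(i,p+2d_i)$. The positions between $k^-$ and $k$ whose letter is adjacent to $j_k$
correspond to the pairs $(i',p+(2r-1)d_{ii'})$ with $1\le r\le-c_{i'i}$. Comparing (\ref{eq:Ak}) and (\ref{eq:Aia}), we find
\begin{equation}\label{eq:AA}
A_k=A_{i,\,q^{p}q_i}.
\end{equation}
Hence the results of \S\ref{sec:cross} apply.

\begin{example}
If $C$ is simply-laced, $\Gamma$ is its Dynkin diagram when this diagram is bipartite, and the bipartite double cover otherwise.
For $C$ of type $B_n$, $C_n$, $F_4$, $G_2$, the graph $\Gamma$ has type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ respectively.
If $C$ has rank $2$ with $c_{12}=-1$ and $c_{21}=-d$, then $\Gamma$ is a star with $d$ leaves. For $d=4$ this attaches $D_4^{(1)}$ to $A_2^{(2)}$,
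and for $d\ge5$ both $C$ and $\Gamma$ are indefinite. \qed
\end{example}

\subsection{The main theorem}

For $m\le n$ with $j_m=j_n$, the monomial $M_{[m,n]}$ is of the form (\ref{eq:KR}) with $a=q^{p_n}$ and $b=q^{p_m}$.
Put $W_{[m,n]}:=L(M_{[m,n]})$. Every Kirillov--Reshetikhin module is a spectral shift of one of these.

\begin{Thm}\label{thm:main}
Let $C$ be an indecomposable symmetrizable generalized Cartan matrix satisfying (\ref{eq:star}). For every admissible enumeration and all $m\le n$ with $j_m=j_n$,
\[
H^*(\theta_{[m,n]})=\chi_q(W_{[m,n]}).
\]
In particular $H^*(\theta_k)=\chi_q(L(Y_{i_k,q^{p_k}}))$ for every $k\in\Z$.
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:shape} and \ref{prop:char} and by (\ref{eq:AA}), it is enough to show that $H^*(\theta_{[m,n]})$ is balanced.
Fix $i\in I$, and let $\Sigma\subset J$ be its fibre. The vertices of $\Sigma$ are pairwise non-adjacent, so the factors of
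\[
g(k):=\prod_{j\in\Sigma}x_j(\tau_{j,k})
\]
commute. For $j\ne j_k$ we have $[f_{j_k},e_j]=0$, hence $x_j(\tau_{j,k})\,l(k)=l(k)\,x_j(\tau_{j,k+1})$ by (\ref{eq:l}) and (\ref{eq:tau}).
For $j=j_k$ the same formulas give
\[
x_j(\tau_{j,k})\,l(k)=a_j\bigl(\beta_k(1+A_k^{-1})\bigr)\,x_j(\tau_{j,k+1}).
\]
Therefore $g(k)l(k)g(k+1)^{-1}=l'(k)$, where
\[
l'(k):=\begin{cases} l(k)&\text{if } j_k\notin\Sigma,\\ a_{j_k}\bigl(\beta_k(1+A_k^{-1})\bigr)&\text{if } j_k\in\Sigma.\end{cases}
\]
In both cases $l'(k)=a_{j_k}(b)x_{j_k}(b')$ with $b,b'\in K_i$.

Let $s\le m$. Lemma~\ref{lem:step}, applied over the ring $K_i$, provides $u'(k)\in U(K_i)$ for $k\ge s$ such that $u'(s)=1$ and
$u'(k)l'(k)u'(k+1)^{-1}\in a_{j_k}(K_i)$. Then $u(k)=u'(k)g(k)$ is the truncated solution of (\ref{eq:gauge}) with the tame initial value $g(s)$.
So the value $\Theta_s$ of $\theta_{[m,n]}$ on this solution lies in $K_i$. By Proposition~\ref{prop:shape}, $\Theta_s$ tends to $H^*(\theta_{[m,n]})$
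in $M_{[m,n]}\OO$.

It remains to pass to the limit. Fix a coset of $\cA_i$ which meets $M_{[m,n]}\OO$. The monomials of the intersection are
$M'A_{i,a_1}^{-1}\cdots A_{i,a_r}^{-1}$ $(r\ge0)$, for a fixed monomial $M'$. Their degree $\deg_i$ is $\deg_iM'-2r$.
The corresponding $i$-component of $\Theta_s$ lies in $K_i$, so by Lemma~\ref{lem:K}(1) it only involves monomials with $r\le\deg_iM'$.
This bound does not depend on $s$. Hence this $i$-component is constant for $s\ll0$, and the $i$-component of $H^*(\theta_{[m,n]})$ lies in $K_i$.
\end{proof}

\begin{remark}
Let $C$ be of finite type. The classes of the $L(Y_{i_k,q^{p_k}})$ freely generate the Grothendieck ring of the category $\mathcal{C}_\Z$ \cite{FR,HL}.
If we identify them with the $\theta_k$, Theorem~\ref{thm:main} says that $H^*=\chi_q$.

In type $A$, $D$, $E$, every Coxeter word is admissible. Give the letter $i$ of the $s$th period the label $p=\xi_i-2s$, where $\xi_i=\xi_{i'}-1$
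if $i'$ is adjacent to $i$ and precedes it in $c$. We thus recover \cite[Theorem 30]{FL}. That theorem is written with lowest weight minors
and increasing spectral parameters, while our labelling is that of the loop group calculation in \cite[\S 3]{FL}.
The twisted words of Example~\ref{ex:finite} give in the same way the character identity of \cite{Z} in types $B$, $C$, $F$, $G$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{A closed formula and its $t$-analogue}\label{sec:formula}

We now fix a Kirillov--Reshetikhin module $W=W_{[m,n]}$, with highest monomial $M$. Since $\chi_q(W)$ does not depend on the enumeration,
we may assume that $p_k$ is weakly decreasing and that $p_{m-1}>p_m$.

\subsection{Reduced words}

The next lemma is known in finite type \cite{FO} and for Coxeter words \cite{Sp}. We prove it by playing the numbers game with a
Perron--Frobenius vector.

\begin{Lem}\label{lem:reduced}
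If $C$ is of infinite type, the word $(j_s,\ldots,j_{m-1})$ is reduced in the Weyl group of $\Gamma$ for every $s<m$.
If $C$ is of finite type, so is $\Gamma$, and for some $s_0<m$ the word $(j_{s_0},\ldots,j_{m-1})$ is a reduced word of the longest element $w_0$.
\end{Lem}

\begin{proof}
Type $A_1$ is trivial, so let $|I|>1$. Suppose that complex numbers $z_k$ satisfy
\begin{equation}\label{eq:mesh}
z_k+z_{k^+}=\sum_{k<k'<k^+,\ j_{k'}\sim j_k}z_{k'},\qquad(k\in\Z).
\end{equation}
With $k_j$ as in \S\ref{sec:cross}, define linear forms $\varphi_k$ on the root lattice by
\[
\varphi_k(\alpha_j):=z_{k_j}-\sum_{k_j<k'<k,\ j_{k'}\sim j}z_{k'} .
\]
Then $\varphi_{k+1}(\alpha_{j_k})=z_k$, and (\ref{eq:mesh}) gives $\varphi_k=\varphi_{k+1}\circ s_{j_k}$. Hence the roots
$\gamma_k:=s_{j_{m-1}}\cdots s_{j_{k+1}}(\alpha_{j_k})$, for $k<m$, satisfy $\varphi_m(\gamma_k)=z_k$.
If $(j_s,\ldots,j_{m-1})$ is not reduced, two of the roots $\gamma_s,\ldots,\gamma_{m-1}$ are opposite.
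So the word is reduced as soon as $z_s,\ldots,z_{m-1}$ lie in an open half-plane bounded by a line through $0$.

Let $B(y):=([b_{ii'}]_y)_{i,i'\in I}$. If $B(y)\eta=0$, the description of the word preceding (\ref{eq:AA}) shows that
$z_k=[d_{i_k}]_y\,\eta_{i_k}\,y^{p_k}$ solves (\ref{eq:mesh}). Put $d=\max_i d_i$. Let $y$ be either real and $\ge1$, or equal to $e^{\sqrt{-1}\vartheta}$ with
$0\le\vartheta\le\pi/2d$. Then $[d_i]_y>0$, and $B(y)$ is real symmetric and indecomposable, with nonpositive off-diagonal entries.
By the Perron--Frobenius theorem, its least eigenvalue has a positive eigenvector.

Let $C$ be of infinite type. Then $B(1)$ is not positive definite. For large real $y$ the matrix $B(y)$ is positive definite, because
$|b_{ii'}|<d_i+d_{i'}$ for $i\ne i'$. So the least eigenvalue vanishes for some $y\ge1$. We get a solution with all $z_k>0$, which proves the first claim.

Let $C$ be of finite type. Then $B(1)$ is positive definite, while for $\vartheta=\pi/2d$ a diagonal entry of $B(y)$ vanishes.
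So $B(y)\eta=0$ for some $\vartheta>0$ and some positive $\eta$. This equation forces positive diagonal entries, hence $2d\vartheta<\pi$.
The argument of $z_k$ is $\vartheta p_k$. We claim that
\begin{equation}\label{eq:dom}
p_{k-1}>\xi>p_k\quad\Longrightarrow\quad \mathrm{Im}\bigl(y^{-\xi}\varphi_k(\alpha_j)\bigr)>0\quad(j\in J),
\end{equation}
where $\xi$ is real and $y^{-\xi}=e^{-\sqrt{-1}\vartheta\xi}$. Put $h=k_j$. By (\ref{eq:mesh}),
\[
\zeta:=\varphi_k(\alpha_j)=z_h-\sum_{h<k'<k}z_{k'}=-z_{h^+}+\sum_{k\le k'<h^+}z_{k'},
\]
where the sums are restricted to $j_{k'}\sim j$, and at least one of them is nonempty. In them $p_h>p_{k'}>p_{h^+}$, and $\vartheta(p_h-p_{h^+})<\pi$.
So $\mathrm{Im}(y^{-p_h}\zeta)$ and $\mathrm{Im}(y^{-p_{h^+}}\zeta)$ are nonnegative and not both zero. As $y^{-\xi}$ is a combination of $y^{-p_h}$ and
$y^{-p_{h^+}}$ with positive coefficients, (\ref{eq:dom}) follows.

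Choose $\xi$ with $p_{m-1}>\xi>p_m$ and $\xi+\pi/\vartheta\notin\Z$. Define $s_0$ by $p_{s_0-1}>\xi+\pi/\vartheta>p_{s_0}$.
Then $\mathrm{Im}(y^{-\xi}z_k)>0$ for $s_0\le k<m$, so $(j_{s_0},\ldots,j_{m-1})$ is reduced. By (\ref{eq:dom}), the form $\mathrm{Im}(y^{-\xi}\varphi_m)$ is
positive on the simple roots, and $\mathrm{Im}(y^{-\xi}\varphi_{s_0})$ is negative on them. Hence $s_{j_{m-1}}\cdots s_{j_{s_0}}$ makes all simple roots
negative. So the Weyl group is finite and this element is $w_0$.
\end{proof}

\subsection{The formula}

Let $\varpi=\varpi_{j_m}$. Let $V_t$ be the simple module of highest weight $\varpi$ over the quantum group $U_t(\kk)$, with highest weight vector $v$.
We write $E_j,F_j$ for the generators, and $F_j^{(r)}=F_j^r/[r]_t!$. At $t=1$, $V_t$ specializes to the module $V$ of \S\ref{subsec:coord}
\cite[\S 33.1]{Lu}.

Let $s<m$ be such that $(j_s,\ldots,j_{m-1})$ is reduced. For $s\le k\le m$ put $\mu_k:=s_{j_k}\cdots s_{j_{m-1}}(\varpi)$.
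Put $\nu_k:=(\mu_{k+1},\alpha_{j_k})\ge0$ for $s\le k<m$, and $\nu_k:=0$ for $k\ge m$. The weight space of weight $\mu_s$ is spanned by the extremal vector
\[
v_s:=F_{j_s}^{(\nu_s)}\cdots F_{j_{m-1}}^{(\nu_{m-1})}v .
\]
Let $\mathcal{R}_s$ be the set of $\br=(r_s,\ldots,r_n)\in\N^{[s,n]}$ such that $\sum_kr_k\alpha_{j_k}=\varpi-\mu_s$.
For $\br\in\mathcal{R}_s$, define a scalar $c_\br(t)$ and a monomial $\beta(\br)$ by
\[
F_{j_s}^{(r_s)}\cdots F_{j_n}^{(r_n)}v=c_\br(t)\,v_s,
\]
\[
\beta(\br):=\prod_{k=s}^n\beta_k^{\,e_k(\br)},\qquad
e_k(\br):=\Bigl(\varpi-\sum_{k'>k}r_{k'}\alpha_{j_{k'}},\ \alpha_{j_k}\Bigr)-r_k .
\]
The last formula is triangular, so $\beta(\br)$ determines $\br$. For $\br=(\nu_k)$ we get $c_\br=1$ and $\beta(\br)=M$. Put
\[
X_s(t):=\sum_{\br\in\mathcal{R}_s}c_\br(t)\,\beta(\br).
\]
In finite type we set $X(t):=X_{s_0}(t)$. In infinite type, $X_s(t)$ is the sum of the terms of $X_{s-1}(t)$ with $r_{s-1}=\nu_{s-1}$.
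So the $X_s(t)$ are increasing partial sums of a series, which we denote by $X(t)$.

Since $\kk$ has a symmetric Cartan matrix, the $F_j^{(r)}$ act on the canonical basis of $V_t$ with coefficients in $\N[t^{\pm1}]$,
and $v_s$ belongs to this basis \cite[\S\S 14.4, 28.1]{Lu}. Therefore
\begin{equation}\label{eq:pos}
c_\br(t)\in\N[t^{\pm1}].
\end{equation}

\begin{Thm}\label{thm:formula}
We have $H^*(\theta_{[m,n]})=\chi_q(W)=X(1)$.
\end{Thm}

\begin{proof}
We work at $t=1$. Let $v_k^*$ be the linear form dual to $v_k$ which vanishes on the other weight spaces.
By (\ref{eq:l}), $l_j(\beta)$ acts on vectors of weight $\mu$ as $\sum_r\beta^{(\mu,\alpha_j)-r}f_j^{(r)}$. Hence
\[
X_s(1)=\langle v_s^*,\ l(s)\cdots l(n)\,v\rangle .
\]
Let $s\le k<m$ and $j=j_k$. We have $a_j(0)v_{k+1}=v_k$ and $a_j(\theta)=a_j(0)y_j(-\theta)$.
Since $\mu_{k+1}+r\alpha_j$ is not a weight of $V$ for $r>0$, we get $v_k^*\circ a_j(\theta)=v_{k+1}^*$.
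So the value of $\theta_{[m,n]}$ on any solution of (\ref{eq:gauge}) defined for $k\ge s$ is
\[
\langle v_s^*,\ a(s)\cdots a(n)\,v\rangle=\langle v_s^*,\ u(s)\,l(s)\cdots l(n)\,v\rangle .
\]
In finite type, take the tame solution on $\Z$ and $s=s_0$. Then $\mu_s$ is the lowest weight, so $v_s^*\circ u(s)=v_s^*$ and the value is $X(1)$.
In infinite type, take the truncated solution with $u(s)=1$. The value is $X_s(1)$, and it tends to $H^*(\theta_{[m,n]})$ by
Proposition~\ref{prop:shape}. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $C$ be of type $B_2$ with $d_1=2$, $d_2=1$, and write $Y_{i,p}$ for $Y_{i,q^p}$. Then $\kk=\mathfrak{sl}_4$, and $\chi_q(L(Y_{1,0}))$ is the
$(4,1)$ entry of the matrix
\[
l_3(Y_{1,6})\,l_2(Y_{2,5})\,l_1(Y_{1,4})\,l_2(Y_{2,3})\,l_3(Y_{1,2})\,l_2(Y_{2,1})\,l_1(Y_{1,0}).
\]
This entry is
$Y_{1,0}+Y_{2,1}Y_{2,3}Y_{1,4}^{-1}+Y_{2,1}Y_{2,5}^{-1}+Y_{1,2}Y_{2,3}^{-1}Y_{2,5}^{-1}+Y_{1,6}^{-1}$. \qed
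\end{example}

\subsection{$(q,t)$-characters}

For $i\in I$, introduce symbols $M'S_{i,a}$, where $M'$ is a monomial and $a\in\C^*$, with the identifications
$M'S_{i,aq_i^2}=M'A_{i,aq_i}S_{i,a}$. The \emph{$t$-screening operator} is the $\C[t^{\pm1/2}]$-linear map given by
\[
S_i(M'):=\sum_{a\in\C^*}[e_{i,a}(M')]_t\;M'S_{i,a}.
\]
This is a bar-invariant form of the operator of \cite{H1}. At $t=1$ it is the screening operator of \cite{FR}.
Call a series with coefficients in $\C[t^{\pm1/2}]$ \emph{locally finite} if it has the same support as an element of $\Yh$ and all its $i$-components are finite,
for all $i$. The $S_i$ act on such series component by component.

\begin{Def}\label{def:qt}
A \emph{$(q,t)$-character} of $W$ is a locally finite series killed by all $S_i$, whose only dominant monomial is $M$, with coefficient $1$.
\end{Def}

Let us check that in finite type the usual $(q,t)$-character has these properties. Recall it from \cite{H1,H3}; in type $A$, $D$, $E$ it is that of \cite{N}.
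In the basis of bar-invariant monomials, the quantum torus has the product $M'*M''=t^{\mathcal{N}(M',M'')/2}M'M''$. Here $\mathcal{N}$ is a skew-symmetric
bilinear form such that
\[
\mathcal{N}(M',A_{i,aq_i})=2\varepsilon\bigl(e_{i,aq_i^2}(M')-e_{i,a}(M')\bigr),
\]
where the sign $\varepsilon$ depends on conventions. Let $K_{i,t}$ be the subalgebra generated for $*$ by the generators of $K_i$.
The usual $(q,t)$-character $F_t(M)$ is the unique Laurent polynomial in $\bigcap_iK_{i,t}$ whose only dominant monomial is $M$, with coefficient $1$.

By the displayed formula, the rule $\mathcal{N}(M',S_{i,a})=2\varepsilon\,e_{i,a}(M')$ is compatible with the identifications of symbols.
It makes their span a bimodule over the quantum torus, in which
\[
(t^\varepsilon-t^{-\varepsilon})\,S_i(M')=\sum_a\,(M'*S_{i,a}-S_{i,a}*M').
\]
So $S_i$ is a derivation. It kills the generators of $K_{i,t}$, hence it kills $F_t(M)$.

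\begin{Thm}\label{thm:qt}
Let $C$ be as in Theorem~\ref{thm:main}. The module $W$ has a unique $(q,t)$-character, namely
\[
X(t)=\sum_\br c_\br(t)\,\beta(\br).
\]
Its coefficients lie in $\N[t^{\pm1}]$, and it specializes to $H^*(\theta_{[m,n]})=\chi_q(W)$ at $t=1$.
In finite type, $X(t)=F_t(M)$.
\end{Thm}

\begin{proof}
By (\ref{eq:pos}) and Theorem~\ref{thm:formula}, $X(t)$ has the same support as $\chi_q(W)$. By Proposition~\ref{prop:char}, it is locally finite
and its only dominant monomial is $M$. We have seen that the coefficient of $M$ is $1$.

We show that $S_iX(t)=0$. Write $\mathsf{S}_k:=S_{i_k,q^{p_k}}$, so that $\mathsf{S}_{k^-}=A_k\mathsf{S}_k$ by (\ref{eq:AA}).
On monomials in the $\beta_k$, the operator $S_i$ is the sum, over the vertices $j\in J$ above $i$, of the operators $S^j$ which retain only the
symbols $\mathsf{S}_k$ with $j_k=j$. We have
\begin{equation}\label{eq:SX}
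S^jX_s(t)=\sum_{\br\in\mathcal{R}_s}\ \sum_{k\in[s,n],\ j_k=j}[e_k(\br)]_t\,c_\br(t)\,\beta(\br)\,\mathsf{S}_k .
\end{equation}
Let $\mathbf{1}_k$ be the $k$th unit vector, and extend the definition of $\beta(\br)$ to all integer vectors. If $s\le k^-<k\le n$, the formula for the exponents gives
\[
\beta(\br+\mathbf{1}_k-\mathbf{1}_{k^-})=\beta(\br)A_k^{-1}.
\]
Hence the symbol $\beta(\br)\mathsf{S}_k$ in (\ref{eq:SX}) depends only on $\br':=\br+\mathbf{1}_k$. We group the terms accordingly.

Assume that $(\mu_s,\alpha_j)\le0$. Then $\mu_s-\alpha_j$ is not a weight of $V_t$, since its squared length exceeds that of $\varpi$.
So $F_{j_s}^{(r'_s)}\cdots F_{j_n}^{(r'_n)}v=0$. Apply $E_j$ to this equality. The generator $E_j$ kills $v$ and commutes with $F_{j'}$ for $j'\ne j$, and
on vectors of weight $\mu$ we have $[E_j,F_j^{(r)}]=[(\mu,\alpha_j)-r+1]_t\,F_j^{(r-1)}$. We obtain
\[
\sum_{k:\ j_k=j,\ r'_k>0}[e_k(\br'-\mathbf{1}_k)]_t\ c_{\br'-\mathbf{1}_k}(t)=0 .
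\]
The left-hand side is the total coefficient of the group of terms indexed by $\br'$. Thus $S^jX_s(t)=0$ whenever $(\mu_s,\alpha_j)\le0$.

In finite type $\mu_{s_0}$ is the lowest weight, so this applies to every $j$. In infinite type it applies to all $s<m$ with $j_s=j$, because then
$(\mu_s,\alpha_j)=-\nu_s$. Each $i$-component of $X(t)$ is finite, so it is an $i$-component of $X_s(t)$ for all $s\ll0$.
In both cases $S^jX(t)=0$. Hence $X(t)$ is a $(q,t)$-character of $W$.

Suppose that two $(q,t)$-characters have a nonzero difference. Divide it by the largest power of $t^{1/2}-1$ which divides all its coefficients,
and set $t^{1/2}=1$. We get a nonzero $D\in\Yh$ without dominant monomials, whose $i$-components are Laurent polynomials killed by the
classical screening operator $S_i$. For $\mathfrak{sl}_2$, the kernel of this operator is the polynomial ring in the $Y_a+Y_{aq^2}^{-1}$ \cite[Theorem 5.1]{FM}.
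By Lemma~\ref{lem:K}(3), $D$ is balanced. This contradicts Lemma~\ref{lem:K}(2), and uniqueness follows.
The remaining claims follow from (\ref{eq:pos}), Theorem~\ref{thm:formula}, and the discussion after Definition~\ref{def:qt}.
\end{proof}

\begin{example}
Let $C$ be of type $D_4$ with trivalent vertex $2$, and let $M=Y_{2,0}$. Put $F=F_1F_3F_4$. The lowest weight vector of $V_t$ is
$v_{s_0}=F_2\,F\,F_2^{(2)}F\,F_2\,v$. The monomial $Y_{2,2}Y_{2,4}^{-1}$ corresponds to the product $F_2\,F\,F_2\,F_2\,F\,F_2\,v=[2]_t\,v_{s_0}$.
So its coefficient in $F_t(Y_{2,0})$ is $t+t^{-1}$, the value given by Nakajima's algorithm \cite{N}. \qed
\end{example}

\end{document}
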